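# Quantum unique ergodicity for magnetic Laplacians on $\mathbb T^2$: a necessary and sufficient condition and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morin and Rivière proved that the eigenfunctions of a magnetic Schrödinger operator on $\mathbb T^2$ equidistribute if all geodesic averages of the field are positive. For every smooth field of nonzero flux, we give a necessary and sufficient condition for equidistribution and determine the optimal rate. Under their hypothesis the rate is exactly $\lambda^{-1/2}$. For analytic fields of positive flux, equidistribution holds if and only if the averages are nonnegative. For a field vanishing like $\exp(-|x_1|^{-s})$ along one closed geodesic, it holds if and only if $s<2$. The negative results concern true eigenfunctions and hold for every eigenbasis.

## 1. Introduction

### 1.1. Setting

Let $B,V$ be smooth real functions on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, with flux $b=\int B\in2\pi\mathbb Z\setminus\{0\}$. Complex conjugation reverses the field, so we assume $b>0$. Zero flux is not treated here.

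Fix any $A=\frac b2(-x_2,x_1)+A^{\rm per}$ with $A^{\rm per}$ smooth and periodic and $\operatorname{curl}A=B$. Let $\mathcal H$ be the space of $u\in L^2_{\rm loc}(\mathbb R^2)$ satisfying $u(x)=e^{ib\,m\wedge x/2}u(x-m)$ for $m=(1,0),(0,1)$, with the norm of $L^2([0,1]^2)$. Let $\mathcal D$ be the set of its smooth elements. Put
$$\Pi=-i\nabla-A,\qquad H=\Pi_1^2+\Pi_2^2+V .$$
An *eigenbasis* is an orthonormal basis $(u_j)$ with $Hu_j=\lambda_j^2u_j$.

Let $\mathrm{Op}_h$ be the magnetic Weyl quantization of [MR], recalled in Section 4. For $a(x,\xi)$ bounded with all derivatives, let $\bar a$ be its mean over $\mathbb T^2\times\mathbb S^1$, and set
$$d_\lambda(a;u)=\langle \mathrm{Op}_{1/\lambda}(a)u,u\rangle-\bar a\,\|u\|^2 .$$
*Quantum unique ergodicity* (QUE) means that $d_{\lambda_j}(a;u_j)\to0$ for all $a$ and all eigenbases.

A *rational direction* is a vector $e=n/|n|$ with $n\in\mathbb Z^2$ primitive. Write $e^\perp=(-e_2,e_1)$, $y=e\cdot x$ and $z=e^\perp\cdot x$. The averages of $B$ over the closed geodesics orthogonal to $e$ are
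$$B_e(y)=\frac1{|n|}\int_0^{|n|}B(ye+ze^\perp)\,dz .$$
This function has period $1/|n|$ and mean $b$. We also regard it as a function on $\mathbb T^2$. By Fourier expansion, $B_e\to b$ uniformly as $|n|\to\infty$. Hence the set
$$\mathcal Z=\{e\text{ rational}:\ \min B_e\le0\}=-\mathcal Z$$
is finite, and $B_e\ge c>0$ uniformly for $e\notin\mathcal Z$.

### 1.2. Previous results

The geometric control condition $B_\infty>0$ of Morin and Rivière [MR] is the condition $\mathcal Z=\emptyset$. Their main theorem is that it implies QUE, with no rate. They obtain the rate $O(\lambda^{-1/2})$ when $B$ is constant and $V=0$. For $\mathcal Z\ne\emptyset$ they constrain the possible limit measures but do not decide whether QUE holds.

Lechaux [Le] extended the qualitative theorem to long-time dynamics and more general Hamiltonians. For $H$, his nonvanishing hypothesis is again $\mathcal Z=\emptyset$. In the negative direction, Le Balc'h, Niu and Sun [LNS] constructed concentrating quasimodes when the flux is zero.

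### 1.3. New results

For a rational direction $e$, consider the operator on $L^2(\mathbb R)$
$$S_{e,\lambda}=-\frac{d^2}{dy^2}-2\lambda\beta(y),\qquad \beta(y)=\int_0^yB_e .$$
It is a bounded perturbation of a Stark operator, so it is essentially self-adjoint on $C_c^\infty(\mathbb R)$ [RS, §X.5]. Define
$$\tau_e(\lambda)=\sup_{v,E,I}\frac{\|v\|^2_{L^2(I)}}{\|v\|^2+\|(S_{e,\lambda}-E)v\|^2},\qquad 
\tau(\lambda)=\lambda^{-1/2}+\sum_{e\in\mathcal Z}\tau_e(\lambda).$$
The supremum is over $E\in\mathbb R$, intervals $I$ of length one, and nonzero $v$ in $C_c^\infty(\mathbb R)$, or equivalently in the domain of $S_{e,\lambda}$. The function $\tau$ depends only on $B$.

**Theorem 1.**

**(a)** There are $C,r_0$ such that, for large $\lambda$, all $a$, and all $u$ in the domain of $H$,
$$|d_\lambda(a;u)|\le C\|a\|_{C^{r_0}}\Big(\tau(\lambda)\big(\|u\|^2+\|(H-\lambda^2)u\|^2\big)+\|u\|\,\|(H-\lambda^2)u\|\Big).$$

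**(b)** The following are equivalent:

1. $\tau(\lambda)\to0$ as $\lambda\to\infty$;
2. QUE holds;
3. some eigenbasis satisfies $|u_j|^2dx\rightharpoonup dx$.

**(c)** Suppose these conditions hold. Then the number of eigenvalues of $H$ in $[E,E+1]$, counted with multiplicity, is bounded independently of $E$. Moreover (a) is optimal: there are $c>0$ and a finite set $\mathcal F\subset C^\infty(\mathbb T^2)$ such that, for every eigenbasis and all large $\lambda$,
$$\max_{|\lambda_j-\lambda|\le\sqrt\lambda}\ \max_{a\in\mathcal F}\ \Big|\int a|u_j|^2-\int a\Big|\ge c\,\tau(\lambda).$$

**Theorem 2.** Let $e\in\mathcal Z$ and $\lambda\to\infty$.

**(i)** If $B_e$ takes a negative value or vanishes on an interval, then $\tau_e(\lambda)\asymp1$.

**(ii)** If $B_e\ge0$ and its zeros have finite order, the largest being $m$, then $\tau_e(\lambda)\asymp\lambda^{-2/(m+3)}$.

**(iii)** Suppose $B_e\geq0$ has one zero $y_*$ per period, near which $B_e=c_*\exp(-|y-y_*|^{-s})$ with $c_*,s>0$. Then $\tau_e(\lambda)\asymp\min\{1,(\log\lambda)^{1-2/s}\}$.

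Given an eigenbasis, let $D(\lambda)$ be the supremum of $|d_{\lambda_j}(a;u_j)|$ over $\lambda_j\ge\lambda$ and $\|a\|_{C^{r_0}}\le1$. The two theorems immediately give the following.

**Corollary 3.** For every $V$ and every eigenbasis:

1. Under the hypothesis of [MR], $D(\lambda)\asymp\lambda^{-1/2}$.
2. If all $B_e\ge0$ and the largest order of their zeros is $m\in[2,\infty)$, then QUE holds and $D(\lambda)\asymp\lambda^{-2/(m+3)}$.
3. If some $B_e$ takes a negative value or vanishes on an interval, then $|u_j|^2dx$ does not converge to $dx$.
4. For real-analytic $B$, QUE holds if and only if all $B_e\ge0$.
5. If $B=B(x_1)$ has the profile in Theorem 2(iii), then QUE holds if and only if $s<2$. In that case $D(\lambda)\asymp(\log\lambda)^{1-2/s}$.

The last item shows that, for smooth fields, QUE is not determined by the signs and zero sets of the averages.

### 1.4. Method and credits

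We work at distance $\sqrt\lambda$ from rational lines in momentum space, following [MR] and [MaR]. We replace their two-microlocal measures by positive commutator estimates. The quantity $\tau_e$ is a version of Kato's smoothing constant [Ka], and our comparison of resolvents is in the spirit of [DV].

Donnelly, Zelditch and Hassell [Do, Ze, Ha] used bounds on eigenvalue clusters to pass from quasimodes to eigenfunctions. Here we show that equidistribution itself implies the required bound.

The scaling in Theorem 2(ii) is that of inflection-point trapping [CM]. The mechanism in (iii) is quantum reflection at a steep drop of a potential [GGLT].

**Conventions.** Inner products are linear in the first variable, and $\lambda$ is large. By density we take $u\in\mathcal D$. We write
$$K=H-\lambda^2,\qquad \varepsilon=\lambda^{-1/2},\qquad \|u\|_K^2=\|u\|^2+\|Ku\|^2,\qquad \|u\|_*=\|u\|+\varepsilon\|Ku\| .$$
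Implicit constants never depend on $\lambda$, $u$ or $E$. For operators, $O(\cdot)$ refers to the operator norm. Pairing $Ku$ with $u$ gives $\|\Pi u\|\lesssim\lambda\|u\|_*$.

## 2. A calculus adapted to a direction

Fix a rational direction $e$ and let $\tilde\beta=\beta-by$, a smooth function on $\mathbb T^2$. Solve
$$\partial_z\psi=B_e-B,\qquad \partial_z\gamma=\psi$$
on $\mathbb T^2$, using only the modes $e^{ik\cdot x}$, $k\in2\pi\mathbb Z^2$, with $k\cdot e^\perp\ne0$. These modes satisfy $|k\cdot e^\perp|\ge2\pi/|n|$, so each $C^r$ norm of $\psi$ is $O(|n|)$. Define
$$Q=e\cdot\Pi+\psi,\qquad N=e^\perp\cdot\Pi,\qquad \nu=N/\lambda,\qquad T=\varepsilon Q .$$
The operators $Q$ and $N$ are essentially self-adjoint on $\mathcal D$, since they generate translations multiplied by smooth phases. From $[\Pi_1,\Pi_2]=iB$ we obtain
$$[Q,N]=iB_e,\qquad K=N^2-\lambda^2+Q^2-2\psi Q+W,\qquad i[K,N]=-2QB+W_1, \tag{2.1}$$
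where $W,W_1$ are smooth functions independent of $\lambda$.

Let $\Sigma^r$ be the class of smooth $g(x,t)=\sum_ke^{ik\cdot x}g_k(t)$ on $\mathbb T^2\times\mathbb R$ with $|\partial_x^\alpha\partial_t^lg|\lesssim\langle t\rangle^{r-l}$. Set
$$\operatorname{op}(g)=\sum_ke^{ik\cdot x}g_k(T),\qquad \|u\|_r=\|\langle T\rangle^ru\|,\qquad m_e(u)=\|u\|_{-1}^2 .$$
Let $\Psi^r$ denote the operators $\operatorname{op}(g)$ with $g$ bounded in $\Sigma^r$. Operators in $\Psi^0$ are uniformly bounded, because the series converges in norm.

Since $e^{-ik\cdot x}Qe^{ik\cdot x}=Q+k\cdot e$, the product $\operatorname{op}(g)\operatorname{op}(p)$ has symbol $\sum_kg(x,t+\varepsilon k\cdot e)e^{ik\cdot x}p_k(t)$. The adjoint is computed in the same way. For $g\in\Sigma^r$ and $p\in\Sigma^{r'}$, Taylor's formula gives
$$\begin{aligned}
\operatorname{op}(g)\operatorname{op}(p)&\in\operatorname{op}(gp-i\varepsilon\,\partial_tg\,\partial_yp)+\varepsilon^2\Psi^{r+r'-2},\\
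\operatorname{op}(g)^*&\in\operatorname{op}(\bar g)+\varepsilon\Psi^{r-1},\\
i[N,\operatorname{op}(g)]&\in\operatorname{op}(\partial_zg+\varepsilon B_e\partial_tg)+\varepsilon^2\Psi^{r-2}.
\end{aligned}\tag{2.2}$$
For the last line, note that $[Q,N+\tilde\beta]=ib$, so $i[N+\tilde\beta,F(Q)]=bF'(Q)$. Then apply the first line to the commutator with $\tilde\beta$. It follows that $\Psi^r$ preserves $\mathcal D$ and is bounded from $\|\cdot\|_{r+r'}$ to $\|\cdot\|_{r'}$.

Finally, put $\Gamma=(N^2-\lambda^2)/\lambda$. By (2.1), $\Gamma+T^2\in\varepsilon^2K+\varepsilon\Psi^1$. Together with the formula for $[K,N]$, this gives
$$\|(\Gamma+T^2)u\|_{-1}\lesssim\varepsilon\|u\|_*,\qquad 
\|\nu u\|+\|[K,\nu]u\|+\lambda\|(\nu^2-1)u\|_{-2}\lesssim\|u\|_* .\tag{2.3}$$

## 3. Commutator estimates

Let $X_\pm=t\partial_y\pm B_e\partial_t$.

**Lemma 3.1.** Let $g\in\Sigma^0$ be real, with $\partial_zg=0$ and $\partial_tg\in\Sigma^{-2}$. Then
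$$|\langle\operatorname{op}(X_\pm g)(1\pm\nu)u,u\rangle|\lesssim\varepsilon\big(\|u\|_*^2+\|\operatorname{op}(g)Ku\|^2\big).$$
If $X_\pm g=p^2$ with $p\in\Sigma^{-1}$ real, then $\|\operatorname{op}(p)(1\pm\nu)u\|^2$ obeys the same bound.

*Proof.* By (2.2),
$$i[Q^2,\operatorname{op}(g)]\in2\varepsilon^{-1}\operatorname{op}(t\partial_yg)+\Psi^0,\qquad [-2\psi Q+W,\operatorname{op}(g)]\in\Psi^0,$$
$$i[N^2,\operatorname{op}(g)]\in2\varepsilon^{-1}\operatorname{op}(B_e\partial_tg)\nu+\Psi^0+\nu\Psi^0 .$$
Let $G=\operatorname{op}(g)(1\pm\nu)$. Using $\nu(1\pm\nu)=\pm(1\pm\nu)\pm(\nu^2-1)$ and (2.3), we get
$$\langle i[K,G]u,u\rangle=2\varepsilon^{-1}\langle\operatorname{op}(X_\pm g)(1\pm\nu)u,u\rangle+O(\|u\|_*^2).$$
The left side equals $i\langle Gu,Ku\rangle-i\langle Ku,G^*u\rangle$. Both $\operatorname{op}(g)^*-\operatorname{op}(g)$ and $[\nu,\operatorname{op}(g)]$ are $O(\varepsilon)$, so it is $O\big(\|u\|_*(\|u\|_*+\|\operatorname{op}(g)Ku\|)\big)$. This proves the first claim.

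For the second, the calculus gives
$$\|\operatorname{op}(p)(1\pm\nu)u\|^2=\langle\operatorname{op}(p^2)(1\pm\nu)^2u,u\rangle+O(\varepsilon\|u\|_*^2).$$
Now use $(1\pm\nu)^2=2(1\pm\nu)+\nu^2-1$ and (2.3). ∎

Set $c_0=2\max|\tilde\beta|$, $R_0=1+c_0$ and $\mathbf 1_R=\mathbf 1_{\{|T|\ge R\}}$.

**Lemma 3.2.**

(a) If $e\notin\mathcal Z$, then $m_e(u)\le C|n|^C\varepsilon\|u\|_K^2$, with $C$ independent of $e$.

(b) For each rational $e$ and each $R\ge R_0$,
$$\|\mathbf 1_{2R}u\|_{-1}^2+\|\mathbf 1_{2R}\nu u\|_{-1}^2\lesssim\varepsilon\big(\|u\|_*^2+\|\mathbf 1_RKu\|^2\big).$$

(c) For each rational $e$,
$$m_e(u)\le\int_{\mathbb T^2}(1-B_e/b)|u|^2+C\varepsilon\|u\|_K^2 .$$

*Proof.* (a) Apply Lemma 3.1 with $g=\pm\arctan t$ and $p=B_e^{1/2}\langle t\rangle^{-1}$, and add the two estimates. The constants are polynomial in finitely many norms of $\psi$, $\tilde\beta$ and $B_e^{\pm1/2}$, hence in $|n|$.

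(b) Put $\rho_\pm=t^2\mp2\tilde\beta$, so that $X_\pm\rho_\pm=\pm2bt$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,R^2+c_0]$ and to $1$ on $[R^2+c_0+1,\infty)$. Define
$$g_\pm=\pm\operatorname{sgn}(t)\int_0^{\rho_\pm}\theta(r)^2r^{-3/2}dr,\qquad p_\pm=(2b|t|)^{1/2}\theta(\rho_\pm)\rho_\pm^{-3/4}.$$
These symbols vanish for $|t|\le R$ and satisfy the hypotheses of Lemma 3.1. In particular $\operatorname{op}(g_\pm)=\operatorname{op}(g_\pm)\mathbf 1_R$. Also $p_\pm\gtrsim1/|t|$ for $|t|\ge3R/2$.

Let $p(t)$ be smooth, zero for $|t|\le3R/2$, and equal to $\langle t\rangle^{-1}$ for $|t|\ge2R$. Then $p/p_\pm\in\Sigma^0$ and $p(T)=\operatorname{op}(p/p_\pm)\operatorname{op}(p_\pm)+O(\varepsilon)$. So $\|p(T)(1\pm\nu)u\|^2$ satisfies the required bound for both signs.

(c) Take $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-3R_0,3R_0]$, and put
$$g_\pm=\pm\int_0^t\chi+\tilde\beta\,\frac{1-\chi(t)}t .$$
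Then $X_\pm g_\pm=B_e-b+b\chi\pm p$, where now $p=B_e\tilde\beta\,\partial_t((1-\chi)/t)\in\Sigma^{-2}$. Adding the two cases of Lemma 3.1 gives
$$\langle(B_e-b+b\chi(T))u,u\rangle+\langle\operatorname{op}(p)\nu u,u\rangle=O(\varepsilon\|u\|_K^2).$$
Since $p$ is real and vanishes for $|t|\le3R_0$, we have $\operatorname{op}(p)=\mathbf 1_{2R_0}\operatorname{op}(p)\mathbf 1_{2R_0}+O(\varepsilon)$. So the second term is $O(\varepsilon\|u\|_K^2)$ by (b). Again by (b), $m_e(u)\le\langle\chi(T)u,u\rangle+C\varepsilon\|u\|_K^2$. ∎

## 4. Reduction to finitely many directions

Put $h=1/\lambda$ and $P=\Pi+A^{\rm per}$. The quantization $\mathrm{Op}=\mathrm{Op}_h$ sends $e^{i(k\cdot x+\zeta\cdot\xi)}$ to $e^{i(k\cdot x+h\zeta\cdot P)}$. Let $\mathscr S^m$ be the class of symbols all of whose derivatives are $O(\langle\xi\rangle^m)$. We use the following facts from [MR, §3], in which every bound involves finitely many seminorms.

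- Symbols in $\mathscr S^0$ give uniformly bounded operators.
- One has $h\Pi=\mathrm{Op}(\xi-hA^{\rm per})$ and $h^2H=\mathrm{Op}(|\xi-hA^{\rm per}|^2+h^2V)$.
- For $a\in\mathscr S^m$ and $g\in\mathscr S^{m'}$, one has $\mathrm{Op}(a)\mathrm{Op}(g)=\mathrm{Op}(a\star g)$. In $\mathscr S^{m+m'}$, $a\star g=ag+O(h)$ and
$$i(a\star g-g\star a)=h\{a,g\}+bh^2(\partial_{\xi_2}a\,\partial_{\xi_1}g-\partial_{\xi_1}a\,\partial_{\xi_2}g)+O(h^3).$$

In particular, for compactly supported $g=g(\xi)$ and $\partial_\theta=\xi_1\partial_{\xi_2}-\xi_2\partial_{\xi_1}$,
$$i[H,\mathrm{Op}(g)]=\mathrm{Op}\big(2\nabla_x(A^{\rm per}\cdot\xi)\cdot\nabla_\xi g-2b\,\partial_\theta g\big)+O(h).\tag{4.1}$$

**Proposition 4.1.** For some $r_0$,
$$|d_\lambda(a;u)|\lesssim\|a\|_{C^{r_0}}\Big(\sum_{e\in\mathcal Z}m_e(u)+\varepsilon\|u\|_K^2+\|u\|\,\|Ku\|\Big).$$

*Proof. Step 1: one Fourier mode.* Let $k=|k|e\in2\pi\mathbb Z^2\setminus\{0\}$. Let $\mathsf a=\mathrm{Op}(a_k)$, with $a_k(\xi)$ supported in $|\xi|\le2$. We claim that
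$$|\langle e^{ik\cdot x}\mathsf au,u\rangle|\lesssim m_e(u)+\varepsilon\|u\|_K^2,\tag{4.2}$$
with a constant bounded by a fixed power of $|k|$ times a fixed $C^r$ norm of $a_k$.

Write $\Pi_e=e\cdot\Pi$, $\mathcal R=(\Pi_e+i\sqrt\lambda)^{-1}$ and $G=e^{ik\cdot x}(\mathcal R+\mathcal R^*)\mathsf a$. Then $G=O(\varepsilon)$, so $\langle[H,G]u,u\rangle=O(\varepsilon\|u\|_K^2)$. We expand $[H,G]$ using
$$[H,e^{ik\cdot x}]=e^{ik\cdot x}(2|k|\Pi_e+|k|^2),\qquad \Pi_e(\mathcal R+\mathcal R^*)=2-2\lambda\mathcal R^*\mathcal R,$$
and $[H,\mathsf a]=O(1)$, which follows from (4.1). Since $[H,\Pi_e]=-2iBN+O(1)$ and $[N,\mathcal R]=O(h)$, we also have
$$[H,\mathcal R]=2i\mathcal RB\mathcal RN+O(h),$$
and likewise for $\mathcal R^*$. The main term of $[H,G]$ is $4|k|e^{ik\cdot x}\mathsf a$. As $\mathcal R$ is normal, we obtain
$$|\langle e^{ik\cdot x}\mathsf au,u\rangle|\lesssim\varepsilon\|u\|_K^2+\lambda\|\mathcal Re^{-ik\cdot x}u\|\big(\|\mathcal R\mathsf au\|+\|\mathcal R\nu\mathsf au\|\big).$$

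Each of $Y=e^{-ik\cdot x},\ \mathsf a,\ \nu\mathsf a$ is bounded uniformly in $\lambda$, and so is $[\Pi_e,Y]$. The identity $\mathcal RY=Y\mathcal R-\mathcal R[\Pi_e,Y]\mathcal R$ therefore gives $\|\mathcal RYu\|\lesssim\|\mathcal Ru\|$. By the resolvent identity, $\lambda\|\mathcal Ru\|^2\le(1+\|\psi\|_\infty)^2m_e(u)$. Since $|n|\le|k|$, this proves (4.2).

Now sum over $k$, using Lemma 3.2(a) and $\mathrm{Op}(e^{ik\cdot x}a_k)=e^{ik\cdot x}\mathrm{Op}(a_k)+O(h)$. The decay of the Fourier coefficients absorbs the powers of $|k|$. This proves the proposition for symbols supported in $|\xi|\le2$ with zero mean in $x$.

*Step 2: general symbols.* Let $a_0(\xi)=\int a\,dx$. Let $\chi(\xi)$ be a radial cutoff supported in $\frac12<|\xi|<2$ and equal to $1$ on the unit circle. Solve $\partial_\theta g_0=a_0-\bar a$ on the circle, and put $g=\chi\,g_0(\xi/|\xi|)$. Then
$$a=\bar a+\chi(a-a_0)+\partial_\theta g+(|\xi|^2-1)a',\qquad a'\in\mathscr S^{-2}.$$
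Step 1 applies to the second term. The last term quantizes to $h^2\mathrm{Op}(a')K+O(h)$. For the third term use (4.1). The commutator contributes $O(\|u\|\|Ku\|)$, and the term containing $A^{\rm per}$ has zero mean in $x$, so Step 1 applies to it. ∎

This already proves Theorem 1(a) when $\mathcal Z=\emptyset$.

## 5. The one-dimensional operator far from its turning points

Write $E=-2\lambda c$ and $q=2\lambda(\beta-c)$, so that $f:=(S_{e,\lambda}-E)v=-v''-qv$. For a real cutoff $\chi$, integration by parts gives
$$\|(\chi v)'\|^2-\int q\chi^2|v|^2=\|\chi'v\|^2+\operatorname{Re}\langle f,\chi^2v\rangle.\tag{5.1}$$

Where $q>0$ we use the classical Liouville–Green variables
$$w=q^{-1/4},\qquad v_1=v/w,\qquad v_2=wv'-w'v,\qquad \mathcal A=(|v_1|^2+|v_2|^2)^{1/2}.$$
They satisfy
$$v_1'=q^{1/2}v_2,\qquad v_2'=-q^{1/2}v_1-ww''v_1-wf .$$
Hence $|\mathcal A'|\le|ww''|\mathcal A+w|f|$. Call an interval $J$ *regular* if $q>0$ on $J$ and
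$$\int_J\big(|q''|q^{-3/2}+q'^2q^{-5/2}\big)\lesssim1 .$$
Then $\int_J|ww''|\lesssim1$, and Gronwall's inequality gives
$$\sup_J\mathcal A\lesssim\inf_J\mathcal A+\Big(\int_Jq^{-1/2}\Big)^{1/2}\|f\|_{L^2(J)}.\tag{5.2}$$

**Lemma 5.1.** There is $L_0$, depending only on $B_e$, such that $[c/b+L_0,\infty)$ is regular and the following holds for smooth $v$ with $v,f\in L^2$. For $y\ge c/b+L_0$,
$$\mathcal A(y)\lesssim\|v\|+\|f\|_{L^2(y,\infty)} .$$
If $I$ is a unit interval at distance $d\ge L_0$ from $c/b$, then
$$\|v\|^2_{L^2(I)}\lesssim\lambda^{-1/2}\big(\|v\|^2+\|f\|^2_{L^2(|y-c/b|\ge d-1)}\big).$$

*Proof.* Choose $L_0\geq2$ so that $q/(y-c/b)\asymp\lambda$ for $|y-c/b|\ge L_0-1$. Regularity follows from $|q'|+|q''|\lesssim\lambda$.

Given $y$, take $J=[y,y']$ with $\int_Jq^{-1/2}=1$. We have
$$(\operatorname{Re}v_1\bar v_2)'=q^{1/2}(|v_2|^2-|v_1|^2)-ww''|v_1|^2-\operatorname{Re}v\bar f .$$
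Divide by $q$ and integrate by parts over $J$. Since $q^{-1/2}|v_1|^2=|v|^2$ and $\sup_J q^{-1}+\int_J|q'|q^{-2}\lesssim\lambda^{-1}$, we get
$$\inf_J\mathcal A^2\le\int_Jq^{-1/2}\mathcal A^2\le2\|v\|^2+C\lambda^{-1}\Big(\sup_J\mathcal A^2+\|v\|\|f\|_{L^2(J)}\Big).$$
With (5.2), this proves the bound on $\mathcal A$ for large $\lambda$.

If $I$ lies to the right of $c/b$, the last assertion follows from $|v|^2\le q^{-1/2}\mathcal A^2$. If it lies to the left, it follows from (5.1), because $-q\gtrsim\lambda$ there. ∎

## 6. Comparison with the one-dimensional operator

Fix a rational direction $e$ and put $\phi=b/2\pi$.

### 6.1. Separation of variables

Since $[Q,N]=iB_e(y)$, a gauge transformation on $\mathbb R^2$ turns $Q,N$ into $-i\partial_y$ and $-i\partial_z-\beta(y)$. These operators preserve the periodicity conditions. The conditions therefore take the form
$$u(x+m)=e^{i\alpha_m+ib(e\cdot m)z}u(x),\qquad m\in\mathbb Z^2,$$
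with real constants $\alpha_m$. Taking $m=n^\perp$ gives
$$u=|n|^{-1/2}\sum_{l\in\mathbb Z}u^{(l)}(y)e^{i\zeta_lz},\qquad \zeta_l=\zeta_0+2\pi l/|n| .$$
Complete $n^\perp$ to a basis of $\mathbb Z^2$ by a vector $m$ with $m\cdot n=1$. The remaining condition says that $u^{(l+\phi)}(y+1/|n|)$ equals $u^{(l)}(y)$ times a fixed phase. Thus any $\phi$ consecutive indices give a unitary identification
$$\mathcal H\cong L^2(\mathbb R;\mathbb C^\phi),\qquad Q=-i\partial_y,\qquad N=\operatorname{diag}(\zeta_l-\beta(y)).$$
We use any such identification with $|\zeta_l-\lambda|\le2b$ for all $\phi$ indices. Smooth compactly supported functions then belong to $\mathcal D$, and the $\|\cdot\|_r$ are the usual semiclassical Sobolev norms.

A *multiplier* is a diagonal multiplication operator whose entries are bounded with all derivatives, uniformly in $\lambda$. Multipliers are bounded for each $\|\cdot\|_r$. They commute modulo $O(\varepsilon)$ with $p(T)$ for $p=p(t)\in\Sigma^0$. For $\chi\in C_c^\infty$, the operators $\chi(\pm N-\lambda)$ are multipliers, and $\chi(N-\lambda)$ is supported in a fixed bounded interval.

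**Lemma 6.1.** If $\omega$ is a multiplier and $|\Gamma|\ge18R^2$ on its support, then
$$\|\omega u\|_{-1}\lesssim\|\mathbf 1_{2R}u\|_{-1}+\varepsilon\|u\|_* .$$

*Proof.* Take $\eta\in C_c^\infty((-3R,3R);[0,1])$ equal to $1$ on $[-2R,2R]$. After commuting with $\omega$, the term $(1-\eta(T))\omega u$ satisfies the bound.

The derivatives of $\Gamma$ are $O(1+|\Gamma|)$, so $\omega/\Gamma$ is a multiplier. Apply $\eta(T)\,\omega/\Gamma$ to $(\Gamma+T^2)u$, use (2.3), and commute:
$$\|\eta(T)\omega u\|\le\frac{\|\omega T^2\eta(T)u\|}{18R^2}+C\varepsilon\|u\|_*\le\tfrac12\|\eta(T)\omega u\|+C'\varepsilon\|u\|_* .$$
Absorbing the first term on the right finishes the proof. ∎

### 6.2. Comparing resolvents

For $|\lambda'-\lambda|\le2\pi$, set
$$\mathsf S=Q^2+2\lambda'(N-\lambda)=\bigoplus_l\big(S_{e,\lambda'}+2\lambda'(\zeta_l-\lambda)\big).$$
On a fixed bounded interval $J$, the differential equation and interpolation give
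$$\varepsilon\|v'\|_{L^2(J)}+\varepsilon^2\|v''\|_{L^2(J)}\lesssim\|v\|_{L^2(J)}+\varepsilon^2\|\mathsf Sv\|_{L^2(J)}.\tag{6.1}$$

**Lemma 6.2.** Let $Z=\chi_1(N-\lambda)\chi_2(T)$, with fixed real $\chi_1,\chi_2\in C_c^\infty(\mathbb R)$. Then
$$\|(K+i)^{-1}Z\|+\varepsilon\asymp\|(\mathsf S-i)^{-1}Z\|+\varepsilon .$$

*Proof.* Let $f=Zf_0$ with $\|f_0\|\le1$, and put $u=(K+i)^{-1}f$ and $v=(\mathsf S-i)^{-1}f$. The function $f$ is smooth and supported in a fixed interval, and $\|f\|_1\lesssim1$. For a large fixed $R$ we have $\|\mathbf 1_Rf\|\lesssim\varepsilon$. So Lemma 3.2(b) gives
$$\|\mathbf 1_{2R}u\|_{-1}\lesssim\varepsilon^{1/2}(\|u\|+\varepsilon).$$

Let $\kappa(y)$ be a cutoff equal to $1$ on $[-L,L]$ and supported in $[-L-1,L+1]$, with $L$ large and fixed. Then $(\mathsf S-i)\kappa v=f+g$, where $g=[Q^2,\kappa]v$. Outside the support of $f$ we have $\mathsf Sv=iv$. Hence Lemma 5.1 and (6.1) give
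$$\|g\|_1\lesssim\varepsilon^{-1}\|v\|_{L^2(L\le|y|\le L+1)}\lesssim\varepsilon^{-1/2}\|v\|,\qquad \|\kappa v\|_2\lesssim\|v\|+\varepsilon^2 .$$
Let $\omega$ be a cutoff equal to $1$ on $\operatorname{supp}\kappa'$ and supported in $L-1\le|y|\le L+2$. For $L$ large, Lemma 6.1 applies to $\omega$, and
$$|\langle g,u\rangle|\le\|g\|_1\|\omega u\|_{-1}\lesssim\|v\|(\|u\|+\varepsilon).$$

To remove the term $\psi Q$ from $K$, set $U=1+i\gamma Q/\lambda'\in1+\varepsilon\Psi^1$. By (2.1),
$$K-\mathsf S=(N-\lambda)^2+2(\lambda-\lambda')(N-\lambda)-2\psi Q+W,$$
$$[\mathsf S,U]=2\psi Q+2\gamma B_e+\frac i{\lambda'}[Q^2,\gamma]Q .$$
In $KU-U\mathsf S=(K-\mathsf S)U+[\mathsf S,U]$, the terms $\mp2\psi Q$ cancel. What remains lies in $\sum_{r=0}^2\Psi^2(N-\lambda)^r$. Thus
$$\|(KU-U\mathsf S)\kappa v\|\lesssim\|\kappa v\|_2 .$$

Insert these estimates into the identity $\langle U\kappa v,f\rangle=\langle(K-i)U\kappa v,u\rangle$. This gives
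$$|\langle v,f\rangle-\langle f,u\rangle|\lesssim(\|u\|+\varepsilon)(\|v\|+\varepsilon).$$
The imaginary parts of the two inner products are $\|v\|^2$ and $\|u\|^2$. Therefore $\|u\|+\varepsilon\asymp\|v\|+\varepsilon$. Take the supremum over $f_0$. ∎

**Proposition 6.3.** One has $m_e(u)\lesssim(\tau_e(\lambda)+\tau_{-e}(\lambda)+\varepsilon)\|u\|_K^2$.

*Proof.* Take a real $\chi\in C_c^\infty$ equal to $1$ on $[-18R_0^2,18R_0^2]$, and write
$$1=\chi(N-\lambda)+\chi(-N-\lambda)+\omega .$$
Lemmas 6.1 and 3.2(b) give $\|\omega u\|_{-1}\lesssim\varepsilon^{1/2}\|u\|_K$. With $Z=\chi(N-\lambda)\chi(T)$, Lemma 3.2(b) also gives
$$\|\chi(N-\lambda)u\|_{-1}\le\|Z^*u\|+C\varepsilon^{1/2}\|u\|_K .$$
We have $\|Z^*u\|\le\|(K+i)^{-1}Z\|\,\|u\|_K$. Apply Lemma 6.2 with $\lambda'=\lambda$. By the definition of $\tau_e$,
$$\|(\mathsf S-i)^{-1}Z\|\lesssim\|\chi(N-\lambda)(\mathsf S+i)^{-1}\|\lesssim\tau_e(\lambda)^{1/2}.$$
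Replacing $e$ by $-e$ replaces $(Q,N)$ by $(-Q,-N)$, which handles the remaining term. ∎

**Proposition 6.4.** There are $C_1,c_1>0$ with the following property. If $\lambda'$ is large and $\tau_e(\lambda')\ge C_1\lambda'^{-1/2}$, then there is $\lambda\in[\lambda',\lambda'+2\pi]$ such that every eigenbasis satisfies
$$\sum_j\frac{\|\langle\lambda^{-1/2}Q\rangle^{-1}u_j\|^2}{1+(\lambda_j^2-\lambda^2)^2}\ge c_1\tau_e(\lambda').$$

*Proof.* Write $\tau_e=\tau_e(\lambda')$. Choose $v\in C_c^\infty$, $E=-2\lambda'c$ and $I$ with
$$\|(S_{e,\lambda'}-E+i)v\|=1,\qquad \|v\|^2_{L^2(I)}\ge\tau_e/2 .$$
Translating by a multiple of $1/|n|$, we may assume $0\le c\le b$. If $C_1$ is large, Lemma 5.1 forces $I$ to lie in a fixed bounded interval.

Choose $l$ such that $\lambda:=\zeta_l-c\in[\lambda',\lambda'+2\pi]$, and use the indices $l,\dots,l+\phi-1$. Place $v$ in the component $l$, on which $\mathsf S=S_{e,\lambda'}-E$.

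Choose a fixed $\chi_1$ with $\chi_1(N-\lambda)=1$ on the bounded interval above, and put $\tilde v=\chi_1(N-\lambda)v$. Then $\|\tilde v\|^2\ge\tau_e/2$. By (6.1) and the definition of $\tau_e$, we also have $\|\tilde v\|_2^2\lesssim\tau_e$. So if $\chi_2$ is a cutoff equal to $1$ on a large fixed interval, then $\|Z^*v\|=\|\chi_2(T)\tilde v\|\gtrsim\tau_e^{1/2}$.

Thus $\|(\mathsf S-i)^{-1}Z\|\gtrsim\tau_e^{1/2}\gg\varepsilon$, and Lemma 6.2 gives $\|Z^*(K-i)^{-1}\|^2\gtrsim\tau_e$. Bound this operator norm by the Hilbert–Schmidt norm and use $\|Z^*u_j\|\lesssim\|u_j\|_{-1}$. ∎

## 7. Equidistribution bounds eigenvalue clusters

**Proposition 7.1.** Suppose some eigenbasis satisfies $d_{\lambda_j}(a;u_j)\to0$ for all $a$. Then $\#\{j:|\lambda_j^2-\lambda^2|\le1\}$ is bounded independently of $\lambda$.

*Proof.* We use the irrational direction $e=(1,\sqrt2)/\sqrt3$. Since $|k\cdot e^\perp|\gtrsim1/|k|$ for $k\neq0$, the equation $\partial_z\psi=b-B$ has a smooth periodic solution. Define $Q,N,\nu$ as before. Then (2.1) and (2.2) hold with $B_e=b$. In this proof we use the calculus with parameter $1$, so that $T=Q$.

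Let $\mathcal E$ be the span of the $u_j$ being counted, and let $u\in\mathcal E$ with $\|u\|=1$. By (2.1),
$$\|\nu u\|+\lambda^{-1}\|Qu\|+\lambda^2\|\langle Q\rangle^{-2}(\nu^2-1)u\|\lesssim1.\tag{7.1}$$

Let $F$ be $\arctan$ or $\tanh$. Put $\rho=\sqrt{F'}$ and $G=F(Q)(1+\nu)$. As $F'\in\Sigma^{-2}$, the exact product formula of Section 2 shows that commutators of $F(Q)$ with smooth functions lie in $\Psi^{-2}$. Hence
$$i[K,F(Q)]\in2b\lambda F'(Q)\nu+\Psi^{-1}.$$
Use $2\nu(1+\nu)=(1+\nu)^2+\nu^2-1$, the relation $[N,F'(Q)]=-ibF''(Q)$, and the formula for $[K,N]$. We obtain
$$b\lambda\|\rho(Q)(1+\nu)u\|^2=2\langle\lambda^{-1}QBu,F(Q)u\rangle+\langle i[K,G]u,u\rangle+O\big(\|\langle Q\rangle^{-1}u\|+\lambda^{-1}\big).\tag{7.2}$$
The commutator term is $O(1)$, and it vanishes when $u$ is an eigenfunction. Define
$$\Phi=\lambda^{1/2}\operatorname{sech}(Q)(1+\nu):\mathcal E\to\mathcal H .$$

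*Upper bound.* With $F=\arctan$, (7.2) gives $\lambda\|\langle Q\rangle^{-1}(1+\nu)u\|^2\lesssim1$. So $\Phi u$ and $Q\Phi u$ are bounded. By the same estimate and (7.1), so is
$$(N-\lambda)\Phi u=-ib\lambda^{1/2}\operatorname{sech}'(Q)(1+\nu)u+\lambda^{3/2}\operatorname{sech}(Q)(\nu^2-1)u .$$
Thus $\|M_\lambda^{1/2}\Phi\|\le C$, where $M_\lambda=1+Q^2+(N-\lambda)^2$.

Since $[Q,N]=ib$, the unitary operator $e^{i\lambda Q/b}$ conjugates $M_\lambda$ to $M_0$. The latter is elliptic on the torus and has compact resolvent. Let $n(r)$ be its number of eigenvalues in $[0,r]$. Splitting the spectrum of $M_\lambda$ at $r$ gives
$$\|\Phi\|_{\rm HS}^2\le C^2n(r)+C^2r^{-1}\dim\mathcal E.\tag{7.3}$$

*Lower bound.* Let $\lambda\to\infty$ with $u_j\in\mathcal E$. Since $Q-e\cdot P$ is bounded, Duhamel's formula gives $f(hQ)=\mathrm{Op}_h(f(e\cdot\xi))+O(h)$ for $f\in C_c^\infty(\mathbb R)$. The hypothesis therefore implies
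$$\langle f(Q/\lambda)\,a\,u_j,u_j\rangle\to\Big(\int a\Big)\frac1{2\pi}\int_0^{2\pi}f(\cos\theta)\,d\theta,\qquad a\in C^\infty(\mathbb T^2).$$
In particular, the spectral measures of $Q/\lambda$ in the states $u_j$ converge to the law of $\cos\theta$, a probability measure without atoms. Hence $\|\langle Q\rangle^{-1}u_j\|\to0$.

For the same reason, $\limsup\|(\tanh Q-f(Q/\lambda))u_j\|$ is arbitrarily small when $f\in C_c^\infty$ approximates the sign function in $L^2$ of that law. Since $\lambda^{-1}QBu_j$ is bounded, it follows that
$$\langle\lambda^{-1}QBu_j,\tanh(Q)u_j\rangle\to\frac b{2\pi}\int_0^{2\pi}|\cos\theta|\,d\theta=\frac{2b}\pi .$$
By (7.2), $\|\Phi u_j\|^2\to4/\pi>1$. So $\|\Phi\|_{\rm HS}^2\ge\dim\mathcal E$ for large $\lambda$. Taking $r=2C^2$ in (7.3) bounds $\dim\mathcal E$. ∎

## 8. Proof of Theorem 1

**Part (a)** follows from Propositions 4.1 and 6.3.

**Part (b).** Part (a) gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. Assume 3, and put
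$$\delta_{e,j}=\int(1-B_e/b)|u_j|^2 .$$
Then $\delta_{e,j}\to0$. By Lemma 3.2(c) and Proposition 4.1, $d_{\lambda_j}(a;u_j)\to0$ for all $a$. So Proposition 7.1 applies.

Suppose $\lambda'$ is large and $\tau_e(\lambda')\ge C_1\lambda'^{-1/2}$. By Proposition 7.1, the weights $(1+(\lambda_j^2-\lambda^2)^2)^{-1}$ in Proposition 6.4 have bounded sum. Those with $|\lambda_j^2-\lambda^2|\ge\lambda$ have sum $O(1/\lambda)$. So for some $j$ with $|\lambda_j-\lambda|\le1$,
$$\|\langle\lambda_j^{-1/2}Q\rangle^{-1}u_j\|^2\gtrsim\tau_e(\lambda').$$
Lemma 3.2(c) now shows that, for a sufficiently large constant $C_2$,
$$\tau_e(\lambda')\ge C_2\lambda'^{-1/2}\quad\Longrightarrow\quad\max_{|\lambda_j-\lambda'|\le8}\delta_{e,j}\gtrsim\tau_e(\lambda').\tag{8.1}$$
Since $\delta_{e,j}\to0$, we conclude that $\tau_e\to0$. This proves $3\Rightarrow1$.

**Part (c).** The counting bound is Proposition 7.1, and (8.1) now holds for every eigenbasis. We put the functions $B_e$, $e\in\mathcal Z$, into $\mathcal F$. It remains to find one function $a_*$ that gives the lower bound $c\lambda^{-1/2}$.

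We use Hadamard's parametrix [Hö, §17.4]. On $\mathbb R^2$, the sine propagator of $\partial_s^2+H$ has a kernel supported in $|x-x'|\le s$ for $s>0$. On compact sets this kernel equals
$$\sum_{l=0}^{l_0}w_l(x,x')\,(s^2-|x-x'|^2)_+^{l-1/2}$$
up to a $C^2$ remainder, if $l_0$ is large. The $w_l$ are smooth, and $w_0=(2\pi)^{-1}\exp(i\int_{x'}^xA)$, with the integral taken along the segment. The kernel on $\mathcal H$ is the sum of the magnetic translates of this kernel.

Take $\varrho\in C_c^\infty((\frac12,\frac43))$ with $\varrho(1)=1$, and put
$$\omega_j=\int\varrho(s)e^{i\lambda s}\frac{\sin s\lambda_j}{\lambda_j}\,ds .$$
On the diagonal, only the four translates with $|m|=1$ are singular for $s\in\operatorname{supp}\varrho$. The Fourier transform of $\varrho(s)(s^2-1)_+^{l-1/2}$ has leading term a nonzero multiple of $e^{i\lambda}\lambda^{-l-1/2}$. Hence, uniformly in $x$,
$$\sum_j\omega_j|u_j(x)|^2=c_2e^{i\lambda}\lambda^{-1/2}\Theta(x)+O(\lambda^{-3/2}),\qquad c_2\ne0 .$$
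Here $\Theta(x)$ is the sum of the holonomies of the four oriented closed geodesics of length one through $x$. By Stokes' theorem,
$$\Theta=2\cos\theta_1(x_1)+2\cos\theta_2(x_2),\qquad\theta_1'=\int_0^1B\,dx_2,\quad\theta_2'=\int_0^1B\,dx_1 .$$
Since $b\ne0$, $\Theta$ is not constant. Integrating against $a_*=\Theta-\int\Theta$ gives
$$\sum_j|\omega_j|\,\Big|\int a_*|u_j|^2\Big|\gtrsim\lambda^{-1/2}.$$

For $\lambda_j^2\ge1$ we have $|\omega_j|\le C_r\lambda_j^{-1}\langle\lambda-\lambda_j\rangle^{-r}$ for every $r$. The finitely many other weights are $O(\lambda^{-\infty})$. By the counting bound, the $|\omega_j|$ with $|\lambda_j-\lambda|\le\sqrt\lambda$ have sum $O(1)$, and the others have sum $O(\lambda^{-\infty})$. So $|\int a_*|u_j|^2|\gtrsim\lambda^{-1/2}$ for some $j$ in this window. ∎

## 9. Proof of Theorem 2

Write $S=S_{e,\lambda}$, and keep the notation of Section 5.

### 9.1. Lower bounds in (i) and (ii)

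Suppose $v_0\in C_c^\infty$ is supported in a unit interval $I$, with $\|v_0\|=1$ and $\|(S-E)v_0\|\le\mu$ for some $\mu\ge1$. We claim that
$$\tau_e(\lambda)\gtrsim1/\mu.\tag{9.1}$$
Indeed, the spectral measure of $v_0$ gives mass at least $3/4$ to $[E-2\mu,E+2\mu]$. So the spectral projection $v$ of $v_0$ onto some unit interval has $\|v\|^2\gtrsim1/\mu$. Since $\|v\|^2=\langle v,v_0\rangle\le\|v\|_{L^2(I)}$, we get $\tau_e\ge\|v\|^2/2$.

If $B_e$ vanishes on an interval, a fixed bump function supported there has $\mu=O(1)$. At a zero of order $m$, a bump of width $\lambda^{-1/(m+3)}$ has $\mu\lesssim\lambda^{2/(m+3)}$.

If $B_e(y_1)<0$, the maximum of $\beta$ on $[y_1-1/|n|,y_1]$ exceeds both endpoint values. Let $\varphi$ be the normalized Dirichlet ground state of $S$ on this interval, with eigenvalue $E$. Testing with a fixed function supported near the maximum shows that $q=2\lambda\beta+E$ satisfies $-q\gtrsim\lambda$ near both endpoints. By (5.1), in smaller neighbourhoods of the endpoints $\varphi$ is $O(\lambda^{-1/2})$ in $L^2$ and $O(1)$ in $H^1$. Cutting it off there gives $\mu=O(1)$.

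Since $\tau_e\le1$ always, this proves (i) and the lower bound in (ii).

### 9.2. Upper bounds in (ii) and (iii)

In both cases $q$ is strictly increasing. Translate its zero to the origin, and let $v\in C_c^\infty$ with $\|v\|^2+\|f\|^2=1$. By Lemma 5.1 there is a fixed $L$ such that $\mathcal A(L)\lesssim1$, and such that unit intervals not contained in $(-\infty,L]$ carry mass $O(\lambda^{-1/2})$.

**Lemma 9.1.** Let $0<d\le\ell\le1$, $k=q(d)^{1/2}$ and $\vartheta=\int_d^Lq^{-1/2}$. Suppose that $[d,L]$ is regular and
$$q(-\ell)\le-\ell^{-2},\qquad kd\ge1,\qquad q'(d)\lesssim k^3,\qquad\vartheta\lesssim1 .$$
Then $\int_{-\infty}^L|v|^2\lesssim\vartheta+kd\,\ell^2$.

*Proof.* By (5.2), $\mathcal A\lesssim1$ on $[d,L]$. Hence $\int_d^L|v|^2\lesssim\vartheta$, $|v(d)|^2\lesssim1/k$ and $|v'(d)|^2\lesssim k$.

On $[0,d]$ we have $(|v'|^2+q|v|^2)'\ge-2|f||v'|$, since $q'\ge0$. Integrating backwards from $d$ gives $|v'|\lesssim k^{1/2}$, and hence $|v|\lesssim dk^{1/2}$, on $[0,d]$. So $\int_0^d|v|^2\lesssim kd^3$.

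On the negative half-line, integration by parts gives
$$\int_{-\infty}^0(|v'|^2+|q||v|^2)\le|v(0)v'(0)|+1\lesssim kd .$$
Since $|q|\ge\ell^{-2}$ on $(-\infty,-\ell]$, Poincaré's inequality bounds $\int_{-\infty}^0|v|^2$ by $C\ell^2$ times this integral. ∎

*Case (ii).* Here $m\geq2$. Uniformly in $y_0\in\mathbb R$ and $0<y\le L$,
$$\int_{y_0}^{y_0+y}B_e\gtrsim\sum_{l=0}^m|B_e^{(l)}(y_0+y)|\,y^{l+1}\gtrsim y^{m+1}.$$
For small $y$, this follows from Taylor's formula at $y_0+y$, the sign of $B_e$, and the equivalence of norms on polynomials of degree at most $m$. The error $O(y^{m+2})$ is absorbed because $\sum_{l\le m}|B_e^{(l)}|$ is bounded below. For the remaining $y$ it follows by compactness. Thus, for $0<y\le L$,
$$|q(\pm y)|\gtrsim\lambda y^{m+1},\qquad q'\lesssim q/y,\qquad|q''|\lesssim q/y^2 .$$

Take $\ell=C\lambda^{-1/(m+3)}$ with $C$ large, and define $d\le\ell$ by $q(d)d^2=1$. Then $kd=1$ and $q'(d)\lesssim k^3$. The interval $[d,L]$ is regular because $\int_d^Lq^{-1/2}y^{-2}dy\le1$. Finally,
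$$\vartheta\lesssim\ell/k+\lambda^{-1/2}\ell^{-(m-1)/2}\lesssim\ell^2 .$$
Lemma 9.1 gives $\tau_e\lesssim\ell^2$, which completes (ii).

*Case (iii).* Put
$$\ell_0=(\log\lambda)^{-1/s},\qquad\sigma=\ell_0^{-s-1},\qquad\Upsilon=\sigma\ell_0^3=(\log\lambda)^{1-2/s}.$$
At distance at least $(2\log\lambda)^{-1/s}$ from the zeros of $B_e$ we have $|B_e'|\lesssim\sigma B_e$. Elsewhere $|B_e'|\lesssim1/\lambda$. Thus $p=q'+1$ satisfies $|p'|\lesssim\sigma p$.

Take $\ell=C\ell_0$ with $C$ large. At least a quarter of any interval of length $\ell$ lies at distance at least $\ell/4$ from the zeros of $B_e$. Hence $|q(\pm\ell)|\ge\lambda^{1/2}$.

Let $r(y)=\min(y,1/\sigma)$, and define $d\le\ell$ by $q(d)r(d)^2=1$. Then $k=\max(1/d,\sigma)$ and $1\le kd\le\sigma\ell$. For $y\ge d$,
$$2q(y)\ge q(y)+1\ge\int_{y-r(y)}^yp\gtrsim r(y)p(y).$$
So $q'(d)\lesssim k^3$, and the integrand in the definition of regularity is $O(p\,q^{-3/2}/r)$.

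Where $y\le1/\sigma$, this is $O(q^{-1/2}y^{-2})$, whose integral is $O(1/(kd))$. Where $y\ge1/\sigma$, it is $O(\sigma(q'+1)q^{-3/2})$, whose integral is $O(\sigma/k)$. Hence $[d,L]$ is regular. Also $\vartheta\le\ell/k+L\lambda^{-1/4}\lesssim\ell^2$. Lemma 9.1 gives $\tau_e\lesssim\sigma\ell^3\asymp\Upsilon$.

### 9.3. The lower bound in (iii)

Now translate so that $y_*=0$ and $\beta(0)=0$. As $y\to0^+$,
$$\beta(y)\sim c_*s^{-1}y^{s+1}e^{-y^{-s}} .$$
In particular $(\log\beta)'\asymp\sigma$ on $[\ell_0/2,2\ell_0]$. For a small fixed $\delta>0$, define $y_1$ by $2\lambda\beta(y_1)=\delta\sigma^2$. Then $y_1/\ell_0\to1$.

Let $\varphi$ be the positive normalized Dirichlet ground state of $S$ on $(-\infty,y_1)$. Its eigenvalue satisfies
$$-\delta\sigma^2\le E\le\pi^2/y_1^2=o(\sigma^2),$$
the upper bound coming from test functions on $(0,y_1)$. The quadratic form then gives $\lambda\int_{-\infty}^0|\beta|\varphi^2\lesssim\sigma^2$. So $[y_1-1,y_1]$ carries at least half of the mass of $\varphi$. Extend $\varphi$ to $\mathbb R$ as a solution of $\varphi''+q\varphi=0$, where $q=2\lambda\beta+E$, and put $\alpha=|\varphi'(y_1)|$.

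*The slope at $y_1$.* On $[\ell_0/2,y_1]$ we have $2\lambda\beta(y)\le\delta\sigma^2e^{-c_3\sigma(y_1-y)}$ for some $c_3>0$. So if $\delta$ is small and $J=[y_1-\delta\ell_0,y_1]$, then
$$\int_J(y_1-y)\,q_+\,dy\le\tfrac12,\qquad q_+=\max(q,0).$$
Let $\tilde\varphi$ solve $\tilde\varphi''+q_+\tilde\varphi=0$ with the same Cauchy data as $\varphi$ at $y_1$. As long as it stays positive to the left of $y_1$, concavity gives $\tilde\varphi\le\alpha(y_1-y)$, and the equation then gives $-\tilde\varphi'\ge\alpha/2$. By Sturm comparison, $\varphi\ge\tilde\varphi\ge\alpha(y_1-y)/2$ on $J$. The normalization of $\varphi$ yields
$$\alpha^2\lesssim\ell_0^{-3}.$$

*The tail.* Put $y_2=y_1+C/\sigma$, with $C$ fixed and so large that $2\lambda\beta(y_2-1/\sigma)\ge2\sigma^2$. On $[y_1,y_2]$ we have $|q|\lesssim\sigma^2$, so $\sigma|\varphi|+|\varphi'|\lesssim\alpha$ there. Also $q(y_2)\asymp\sigma^2$ and $q'(y_2)\lesssim\sigma^3$. Hence
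$$\mathcal A(y_2)^2\lesssim\alpha^2/\sigma\lesssim\Upsilon^{-1}.$$
The point $y_2$ lies at least $1/\sigma$ to the right of the zero of $q$, and $q(y_2)\ge\sigma^2$. So it lies beyond the point $d$ of Section 9.2, and $[y_2,\infty)$ is regular by that section and Lemma 5.1. By (5.2), $\mathcal A^2\lesssim\Upsilon^{-1}$ on this half-line.

Finally, let $v=\chi(y/\lambda)\varphi$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We have $\int_{y_2}^{2\lambda}q^{-1/2}\lesssim1$. On $[\lambda,2\lambda]$ we have $q\asymp\lambda^2$, so $|\varphi|^2+|\varphi'|^2\lesssim\lambda\Upsilon^{-1}$ there. Therefore $v$ lies in the domain of $S$, and
$$\|v\|^2+\|(S-E)v\|^2\lesssim1+\Upsilon^{-1}.$$
Since $v$ has mass at least $\frac12$ on a unit interval, $\tau_e\gtrsim\min(1,\Upsilon)$. ∎
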